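\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\oR}{\mathbb R}
\newcommand{\oC}{\mathbb C}
\newcommand{\oT}{\mathbb T}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\GG}{{\mathcal G}}
\newcommand{\Span}{\operatorname{Span}}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{lemma}[theorem]{\sc Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}

\begin{document}

\title[The prolongation-projection criterion]{A short proof of the prolongation-projection stopping criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the stopping criterion of Lasserre, Laurent and Rostalski for computing the finite real or complex variety of a polynomial ideal. The proof works modulo the \emph{prolonged} system. In that quotient, the two dimension conditions of the criterion make multiplication by each variable a well defined operator on the classes of low degree, and these operators commute because the variables do. This yields the ideal before any basis is chosen. No normal form criterion, commutator computation or Nullstellensatz is needed, and the monomial basis in the statement need not be connected to~1.
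\end{abstract}

\maketitle

\section{Introduction}

Many methods for solving polynomial equations replace an ideal by a finite dimensional space of polynomials, which is enlarged until the roots can be read off by linear algebra. Such a method needs a test that tells when the space is large enough.

Building on work of Zhi and Reid \cite{ZR}, Lasserre, Laurent and Rostalski proved such a test for complex roots in \cite{LLRa} and extended it to real roots in \cite[Theorem~4]{LLR}. The test compares the dimensions of three spaces of linear functionals attached to a system $\GG$ and to its prolongation $\GG^+$. When they agree, one obtains a border basis of a zero-dimensional ideal with the required roots.

The difficulty is to pass from information in bounded degree to a statement about a whole ideal. In \cite{LLRa,LLR} this is done with the commutation criterion of Mourrain \cite{Mou}. The same difficulty arises for border basis algorithms \cite{KK} and for flat extensions of moment matrices, where short arguments were given by Schweighofer \cite{Sch} and by Laurent and Mourrain \cite{LM}. The purpose of this note is to show that, in a suitable quotient space, this step takes only a few lines.

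\subsection*{Sketch of the original and the new proof}
Let $W$ be the space of polynomials of degree at most $s$ in the span of $\GG$. The proof in \cite{LLR} first finds a set $\BB$ of monomials, closed under division, that spans a complement of $W$. It defines operators on $\Span(\BB)$ by multiplying and then projecting along $W$. One must check that these operators commute, and that the border polynomials generate the same ideal as $W$. Mourrain's criterion is then applied.

We choose no complement and no projection. Writing $[p]$ for the class of $p$ modulo the prolongation of $W$, we set $X_i[p]=[x_ip]$ for $\deg p\le s$. Then $X_iX_j[p]=[x_ix_jp]$ for $\deg p<s$, which is symmetric in $i$ and $j$. The required ideal is the kernel of $f\mapsto f(X)[1]$. This last device is Mourrain's \cite{Mou} (see also \cite{LM}). Our contribution is the choice of the quotient, which removes the verifications that normally accompany it.

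\subsection*{Contents of the paper}
Section \ref{sec:prelim} fixes notation. Section \ref{sec:main} states the criterion and proves it in full. Section \ref{sec:links} compares the proof with earlier arguments and gives two examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomial ideals and varieties}
Let $R=\oR[x_1,\ldots,x_n]$. We write $R_k$ for the space of polynomials, and $\oT_k$ for the set of monomials, of degree at most $k$. A set $S\subseteq R$ has linear span $\Span(S)$, generates the ideal $(S)$, and has \emph{prolongation}
$$S^+:=S\cup x_1S\cup\cdots\cup x_nS.$$
The complex and real zero sets of an ideal $I$ are $V_\oC(I)$ and $V_\oR(I)$. Its \emph{real radical} $\sqrt[\oR]I$ is the ideal of all $p$ such that $p^{2k}+\sigma\in I$ for some $k\ge1$ and some sum of squares $\sigma$. Clearly every element of $\sqrt[\oR]I$ vanishes on $V_\oR(I)$.

The \emph{border} of a set $\BB$ of monomials is
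$$\partial\BB:=(\{1\}\cup\BB^+)\setminus\BB.$$
This is the usual border $\BB^+\setminus\BB$ whenever $1\in\BB$. That holds in particular if $\BB$ is nonempty and \emph{connected to 1}, meaning that each $m\neq1$ in $\BB$ is a variable times an element of $\BB$. A family $\{m-r_m\mid m\in\partial\BB\}$ with all $r_m\in\Span(\BB)$ is a \emph{border basis} of an ideal $J$ if it generates $J$ and $\BB$ is a basis of $R/J$, that is, $R=\Span(\BB)\oplus J$.

\subsection{Dual spaces and projections}
For a subset $S$ of $R_t$ (or of $R$), let $S^\perp$ be the space of linear functionals on $R_t$ (or on $R$) that vanish on $S$. For an ideal $J$ one writes $\DD[J]:=J^\perp$. Let $\pi_k$ denote restriction of functionals to $R_k$, where $k\le t$ in the first case.

\begin{lemma}\label{lem:dual}
Let $U=\Span(S)$. Then $\pi_k(S^\perp)$ consists of all functionals on $R_k$ that vanish on $U\cap R_k$. Hence
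$$\dim\pi_k(S^\perp)=\dim R_k/(U\cap R_k)=\dim\,(R_k+U)/U.$$
\end{lemma}

\begin{proof}
A functional on $R_k$ that vanishes on $U\cap R_k$ extends to $R_k+U$ by giving it the value zero on $U$, and from there to the whole space. The other inclusion is clear.
\end{proof}

\section{The prolongation-projection criterion}\label{sec:main}

\subsection{Statement of the criterion}

\begin{theorem}[{\cite[Theorem 4]{LLR}}]\label{thm:main}
Let $I=(h_1,\ldots,h_r)\subseteq R$, $D=\max_j\deg h_j$ and $1\le s\le t$. Let $\GG\subseteq R_t$ contain $h_1,\ldots,h_r$, and suppose that $\GG\subseteq I$ (complex case) or $\GG\subseteq\sqrt[\oR]I$ (real case). Put $W:=\Span(\GG)\cap R_s$.

If $\dim\pi_s(\GG^\perp)=0$, then $V_\oC(I)$, respectively $V_\oR(I)$, is empty. If $s\ge D$ and
\begin{subequations}
\begin{align}
\dim\pi_s(\GG^\perp)&=\dim\pi_{s-1}(\GG^\perp),\label{dima}\\
\dim\pi_s(\GG^\perp)&=\dim\pi_s((\GG^+)^\perp),\label{dimb}
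\end{align}
\end{subequations}
then the following hold.
\begin{itemize}
\item[(i)] Some set $\BB\subseteq\oT_{s-1}$ that is closed under division, and hence connected to~1, satisfies
\begin{equation}\label{sum}
R_s=\Span(\BB)\oplus W.
\end{equation}
\item[(ii)] Let $\BB\subseteq\oT_{s-1}$ be any set satisfying \eqref{sum}, and let $\varphi:R_s\to\Span(\BB)$ be the projection along $W$. Put
$$F_0:=\{m-\varphi(m)\mid m\in\partial\BB\},\qquad J:=(F_0).$$
Then $\BB$ is a basis of $R/J$ and $F_0$ is a border basis of $J$. Moreover,
$$J\cap R_s=W,\qquad \pi_s(\DD[J])=\pi_s(\GG^\perp).$$
\item[(iii)] In the complex case, $J=I$. In the real case, $V_\oR(I)=V_\oC(J)\cap\oR^n$, and $J=\sqrt[\oR]I$ if $\dim\pi_s(\GG^\perp)=|V_\oR(I)|$.
\end{itemize}
\end{theorem}

In \cite{LLR}, part (ii) is stated only for sets $\BB$ connected to 1. The statement in the arXiv version prints $\varphi(m)$ for $m-\varphi(m)$ in the definition of $F_0$; its proof shows that the latter is meant. Our definition of the border gives $\partial\emptyset=\{1\}$, so the degenerate case $W=R_s$ needs no separate treatment.

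\subsection{Proof of Theorem \ref{thm:main}}
The following lemma is the passage from bounded degree to an ideal.

\begin{lemma}\label{lem:key}
Let $s\ge1$ and let $W\subseteq R_s$ be a subspace such that
\begin{subequations}
\begin{align}
R_s&=R_{s-1}+W,\label{Wa}\\
\Span(W^+)\cap R_s&=W.\label{Wb}
\end{align}
\end{subequations}
Then there is an ideal $K$ with $K\cap R_s=W$ and $R=R_{s-1}+K$.
\end{lemma}

\begin{proof}
Write $[p]$ for the class of $p$ in the vector space $R/\Span(W^+)$, and let $A:=\{[p]\mid p\in R_s\}$. Define linear maps $X_1,\ldots,X_n$ on $A$ by
\begin{equation}\label{mult}
X_i[p]:=[x_ip]\qquad(p\in R_s).
\end{equation}
They are well defined: if $p\in R_s$ and $[p]=0$, then $p\in W$ by \eqref{Wb}, so $[x_ip]=0$. By \eqref{Wa}, every element of $A$ is of the form $[p]$ with $p\in R_{s-1}$. For such $p$ all the products $x_ip$ lie in $R_s$. Therefore each $X_i$ maps $A$ into $A$, and
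$$X_iX_j[p]=[x_ix_jp]=X_jX_i[p].$$

As the $X_i$ commute, we may define a linear map
$$\psi:R\to A,\qquad \psi(f):=f(X_1,\ldots,X_n)[1].$$
Its kernel $K$ is an ideal, since $\psi(gf)=g(X_1,\ldots,X_n)\psi(f)$. Repeated use of \eqref{mult} gives $\psi(f)=[f]$ for every monomial $f\in\oT_s$, hence for every $f\in R_s$. Thus $K\cap R_s=W$ by \eqref{Wb}. Also $\psi(R_{s-1})=A$, which gives $R=R_{s-1}+K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $U:=\Span(\GG)$. We first translate the hypotheses by Lemma \ref{lem:dual}. If $\dim\pi_s(\GG^\perp)=0$, then $1\in U$. The elements of $U$ vanish on $V_\oC(I)$, respectively $V_\oR(I)$, so that set is empty.

Condition \eqref{dima} says that $R_{s-1}+U=R_s+U$, which gives \eqref{Wa}. Condition \eqref{dimb} says that the inclusion $W\subseteq\Span(\GG^+)\cap R_s$ is an equality. This gives \eqref{Wb}, because $W\subseteq W^+\subseteq\Span(\GG^+)$. Let $K$ be the ideal of Lemma \ref{lem:key}.

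\smallskip
(i) We take the standard monomials of $K$. Use the graded lexicographic order, and let $\BB$ be the set of monomials that are not congruent modulo $K$ to a linear combination of smaller monomials. Then $\BB$ spans $R/K$, by induction along the order. It is independent modulo $K$, since the largest monomial of a nontrivial relation cannot belong to $\BB$. Thus $R=\Span(\BB)\oplus K$. Since $K$ is an ideal, $m\notin\BB$ implies $x_im\notin\BB$, so $\BB$ is closed under division. Since $R=R_{s-1}+K$, we have $\BB\subseteq\oT_{s-1}$. Intersecting the direct sum with $R_s$ gives \eqref{sum}.

\smallskip
(ii) Now let $\BB\subseteq\oT_{s-1}$ be any set satisfying \eqref{sum}. The space $\Span(\BB)+J$ contains $\BB\cup\partial\BB=\{1\}\cup\BB^+$. So it contains $1$ and is stable under multiplication by each $x_i$, and therefore it equals $R$. On the other hand, $J\subseteq K$ because $F_0\subseteq W$, and
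$$\Span(\BB)\cap K=\Span(\BB)\cap W=\{0\}.$$
Hence $J=K$ and $R=\Span(\BB)\oplus J$, so $F_0$ is a border basis of $J$. In particular $J\cap R_s=W=U\cap R_s$, and Lemma \ref{lem:dual} gives $\pi_s(\DD[J])=\pi_s(\GG^\perp)$.

\smallskip
(iii) As $s\ge D$, each $h_j$ lies in $W\subseteq J$. Since also $F_0\subseteq U$, we get $I\subseteq J\subseteq(\GG)$. In the complex case this means $J=I$. In the real case it gives $I\subseteq J\subseteq\sqrt[\oR]I$, so the real zero set of $J$ is $V:=V_\oR(I)$. Finally,
$$\dim R/J=|\BB|=\dim R_s/W=\dim\pi_s(\GG^\perp).$$
If this number equals $|V|$, then the evaluation map $R/J\to\oR^V$, which is onto by Lagrange interpolation, is also injective. Every element of $\sqrt[\oR]I$ vanishes on $V$, and so lies in $J$.
\end{proof}

\begin{remark}
The role of each assumption can be read off from the proof.

(i) Condition \eqref{dimb} makes the maps $X_i$ well defined. Condition \eqref{dima} leaves one degree to spare, so that they can be composed. Under the isomorphism $R/J\simeq A$ induced by $\psi$, they are the multiplication operators that the algorithm of \cite{LLR} returns.

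(ii) As in \cite{LLR}, the assumption $s\ge D$ serves only to obtain $I\subseteq J$. Parts (i) and (ii) of the theorem hold without it, and over any field.

(iii) The proof shows that $J=(W)$, whichever $\BB$ is chosen. So a set $\BB\subseteq\oT_{s-1}$ found by pivoting, as in \cite[Section 5]{LLR}, need not be tested for connectivity once \eqref{dima} and \eqref{dimb} hold.
\end{remark}

\section{Links with earlier arguments}\label{sec:links}

\subsection{Relating the proofs}
None of the results mentioned here is used above.

The proof in \cite[Section 3.2]{LLR} has three main ingredients. The first is a lemma on the columns of a matrix of functionals, which produces $\BB$. The second is a group of identities, for which it refers to \cite{LLRa}; they include $(F_0)=(W)$ and
$$\varphi(x_i\varphi(x_jm))=\varphi(x_j\varphi(x_im))\qquad(m\in\BB).$$
The third is Mourrain's criterion \cite[Theorem 3.1]{Mou}: for $\BB$ connected to 1, these commutation relations imply that $\BB$ is a basis of $R/(F_0)$. Lemma \ref{lem:key} replaces the second and third ingredients together. The first becomes the textbook fact about standard monomials, because the ideal is already available.

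The argument closest to ours is the proof of the flat extension theorem by Laurent and Mourrain \cite[Section 2]{LM}. It uses the kernel of $f\mapsto f(X)(1)$ and the spanning argument of part (ii), and it allows a basis that is not connected to 1. Its operators act on $\Span(\BB)$ through a projection, so each multiplication leaves a remainder. One lemma follows these remainders through the commutator, and another follows them through an induction on the degree to identify $f(X)(1)$ with the projection of $f$. Modulo $\Span(W^+)$ the remainders and their products with the variables are all zero, and both lemmas reduce to the definition \eqref{mult}.

Schweighofer \cite{Sch} also treats flat extensions, and he too avoids a basis of the quotient. He obtains the analogue of $(W)\cap R_s=W$ from Buchberger's algorithm. Stability conditions of the form \eqref{Wb} go back to \cite{Mou} and underlie the border basis algorithm of Kehrein and Kreuzer \cite{KK}. After homogenization, \eqref{Wa} and \eqref{Wb} are the hypotheses of the regularity criterion of Bayer and Stillman \cite{BS} for a single linear form. Telen, Mourrain and Van Barel \cite[Theorem 3.1]{TMV} allow general bases, but assume that the codimension of the truncated space equals $\dim R/I$. Here that equality, for $J$, is part of the conclusion.

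\subsection{Two illustrative examples}
The first example shows where the construction fails without \eqref{dimb}. The second has a basis that is not connected to 1.

\begin{example}
Let $\GG=\{x_1^2-1,\ x_1x_2,\ x_2^2-1\}\subseteq\oR[x_1,x_2]$, $I=(\GG)$ and $s=t=2$. Then $W=\Span(\GG)$, and both sides of \eqref{dima} equal $3$. However,
$$x_2=x_1(x_1x_2)-x_2(x_1^2-1)$$
lies in $\Span(W^+)$ but not in $W$, so \eqref{dimb} fails. The even polynomials in $\Span(W^+)$ are exactly those of $W$, so $[1]\ne0$. Thus $[x_2]=0$ while $[x_2^2]=[1]\neq0$, and \eqref{mult} does not define $X_2$. The conclusion of the theorem fails as well: $\BB=\{1,x_1,x_2\}$ satisfies \eqref{sum} and gives $F_0=\GG$, but $(\GG)=R$.
\end{example}

\begin{example}
Let $n=1$, $g=x^2-x$, $h=(x^2+1)g$ and $I=(h)$. Then $g\in\sqrt[\oR]I$, since $g^2+(xg)^2=gh$. Take $\GG=\{h,\ g,\ xg,\ x^2g\}$ and $s=t=4$. The spans of $\GG$ and $\GG^+$ are $gR_2$ and $gR_3$, so all the dimensions in \eqref{dima} and \eqref{dimb} equal $2=|V_\oR(I)|$. The set $\BB=\{1,x^2\}$ satisfies \eqref{sum}. Its border is $\{x,x^3\}$, and $F_0=\{x-x^2,\ x^3-x^2\}$ generates $(g)=\sqrt[\oR]I$.
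\end{example}

\section{Conclusion}
Condition \eqref{dimb} says that the system and its prolongation impose the same relations in degree at most $s$, so one may compute modulo either. Modulo the prolongation, the multiplication operators visibly commute, and the whole criterion follows by elementary linear algebra. The construction of a suitable system $\GG$ by semidefinite optimization, and the termination of the resulting algorithm, are separate results for which we refer to \cite{LLR}.

\end{document}
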